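# The algebraic index theorem for singular symplectic quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the algebraic index theorem from symplectic manifolds and orbifolds to arbitrary symplectic quotients $\mu^{-1}(0)/K$ by compact connected Lie groups. No assumption is made on the singularities. We construct a trace on the quantum Hamiltonian reduction which extends Fedosov's trace from the regular locus. We then compute its value on every compactly supported difference of idempotents.

## 1. Introduction

The algebraic index theorem of Fedosov [F1] and Nest–Tsygan [NT] concerns a deformation quantization of a symplectic manifold. It says that the trace of an idempotent is $\int \hat A\,\mathrm{ch}(\sigma)\,e^{\theta}$, where $\sigma$ is the principal symbol and $\theta$ is the Deligne–Fedosov class. Chen and Dolgushev [CD] proved it for the trace density of Feigin–Felder–Shoikhet [FFS].

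**Previous results.** For smooth spaces, the theorem has versions for complex manifolds [BNT], Poisson manifolds [DR, CFW] and discrete group actions [GKN].

For singular spaces, the best result I know is the orbifold theorem. It was conjectured by Fedosov–Schulze–Tarkhanov [FST] and proved by Pflaum–Posthuma–Tang [PPT1, PPT2]; see also [LY]. Ramadoss–Tang [RT] and Vitanov [V] compute certain traces of the unit for Cherednik-type deformations of finite quotients.

Quantum reduction at regular values is well understood [F2, R]. Bordemann–Herbig–Pflaum [BHP] constructed star products on a class of singular quotients that includes non-orbifolds. To my knowledge, no general trace or index theorem was known for such algebras. The singular Riemann–Roch theorems of [MS, DIR] concern geometric quantization of compact prequantized manifolds and do not provide traces on star-product algebras.

**What is new.** Theorem A gives a trace and an index formula for every symplectic quotient by a compact connected group. The moment map need not be proper, regular at $0$, or a complete intersection. The star product need not satisfy any integrality condition. Theorem B does the same for twisted sectors.

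For $K=\{1\}$ we recover the theorem of [CD] for real manifolds. I do not treat the affine algebraic case of [CD], and I do not classify all traces.

**Borrowed ideas.** Shifting the level of the moment map is a device used in [MS]. Passing to the maximal torus follows [JK, Ma, JKKW]. Integration over the group is used in [GHRWZ] to build twisted traces on reductions of Weyl algebras. Proposition 3 below is a version of the regular reduction theorems of [F2, R], proved here in the form we need.

## 2. Conventions and quoted results

In Darboux coordinates $\omega=\sum dp_j\wedge dq_j$, and the Moyal product satisfies $[q_j,p_k]=i\hbar\delta_{jk}$. Star products are written by juxtaposition. A series in $\hbar$ has compact support if all its coefficients are supported in one compact set. Orbifolds need not be effective, and the integral over a chart $O/\Gamma$ is $|\Gamma|^{-1}\int_O$.

### Fedosov algebras

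Let $\mathbb W=\mathbb C[[y,\hbar]]$ be the Weyl algebra, with $\deg y^j=1$ and $\deg\hbar=2$. Let $Y$ be a symplectic orbifold of dimension $2k$ with a complex vector bundle $\mathcal V$.

A *Fedosov connection* on $\mathbb W(TY)\otimes\operatorname{End}\mathcal V$ has the form $d+[\gamma,\cdot\,]$. Here $\gamma$ is a connection form with values in $\hbar^{-1}\mathbb W+\mathbb W\otimes\operatorname{End}\mathcal V$, where $\mathfrak{sp}$ is embedded as quadratic polynomials divided by $\hbar$. We require that:

- the lowest term of $\gamma$ has degree $-1$ and acts as $-\sum dx^j\,\partial/\partial y^j$;
- the curvature $d\gamma+\gamma^2=\frac i\hbar\Omega$ is scalar.

Then $\Omega=\omega+O(\hbar)$, and the Deligne–Fedosov class is $\theta=[\Omega]/2\pi\hbar$. Each $a\in C^\infty(\operatorname{End}\mathcal V)[[\hbar]]$ is the value at $y=0$ of a unique flat section $\hat a$. This defines the star product.

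A *Moyal chart* is a Darboux chart with an isomorphism $1+\sum_{j\ge1}\hbar^jS_j$ onto the matrix Moyal algebra, where the $S_j$ are differential operators. Such charts exist near every point. The normalized trace of a compactly supported element is given in every Moyal chart by
$$\operatorname{Tr}a=(2\pi\hbar)^{-k}\int\operatorname{tr}a\;\omega^k/k!\,.\tag{1}$$
See [F1, Ch. 5]. Thus each coefficient of $\operatorname{Tr}$ is integration against a smooth density.

**Quoted Theorem I.** *Let $\Pi_0,\Pi_1$ be idempotents of a Fedosov algebra with compactly supported difference. Let $\sigma$ be the compactly supported difference class of their leading terms. Then*
$$\operatorname{Tr}(\Pi_1-\Pi_0)=\int_Y\hat A(Y)\,\mathrm{ch}(\sigma)\,e^\theta .$$

For manifolds this is [F1, NT, CD]. For orbifolds it is the untwisted part of the theorem of [PPT1]. That theorem is proved on each component of the inertia orbifold separately; see [PPT1, §§5–6] and [PPT2, §5].

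### Hamiltonian actions

Let a compact connected Lie group $K$ act on $(M^{2n},\omega)$ with equivariant moment map $\mu$. Write $v_X$ for the vector field by which $X\in\mathfrak k$ acts on functions. Our signs are
$$d\mu(X)=-\iota_{v_X}\omega,\qquad \omega(v_X,v_{X'})=\mu([X,X']).\tag{2}$$
Let $\mathcal A=C^\infty(M)[[\hbar]]$ carry an invariant star product with a *quantum moment map*. This is an equivariant linear map $J=\mu+O(\hbar):\mathfrak k\to\mathcal A$ such that $\frac i\hbar[J(X),a]=v_Xa$.

**Quoted Theorem II** ([BBG, RW]). *Every invariant star product is invariantly equivalent to one given by an invariant Fedosov connection. If $H^2_K(M;\mathbb C)=0$, then any two invariant star products with quantum moment maps deforming $\mu$ are related by an invariant equivalence that matches the quantum moment maps.*

We therefore assume that $\mathcal A$ comes from an invariant form $\gamma$ on the symplectic frame bundle, normalized by $\gamma|_{y=0}=0$. On flat sections, $v_X$ acts as $-[\gamma(v_X),\cdot\,]$. Hence $\gamma(v_X)+\frac i\hbar\hat J(X)$ is central, and setting $y=0$ gives
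$$\gamma(v_X)=\tfrac i\hbar\big(J(X)-\hat J(X)\big).\tag{3}$$
Applying $d+[\gamma,\cdot\,]$ to (3) gives $dJ(X)=-\iota_{v_X}\Omega$. So we have an equivariant class, which up to normalization is the class of [RW]:
$$\Theta=[\Omega-J]/2\pi\hbar\in H^2_K(M)((\hbar)).$$
Suppose a subtorus acts locally freely on an invariant submanifold $N$, with invariant connection form $\eta$ satisfying $\eta(v_X)=X$. Then $\Theta$ induces the class $[\Omega-d\langle J,\eta\rangle]/2\pi\hbar$ on the quotient of $N$. We denote this class by $\Theta$ too.

We also use the Marle–Guillemin–Sternberg local normal form [SL, §2]. It is written out at each place where it is needed.

## 3. The main theorem

Put $Z=\mu^{-1}(0)$. For a finite-dimensional $K$-module $V$, let $X_V$ denote the action of $X\in\mathfrak k$ on $V$, and set
$$\mathcal A_V=\mathcal A\otimes\operatorname{End}V,\qquad J^V(X)=J(X)-i\hbar X_V .$$
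Then $\frac i\hbar[J^V(X),\cdot\,]$ is the diagonal action of $X$ on $\mathcal A_V$. The *quantum Hamiltonian reduction* is
$$\mathcal R_V=\mathcal A_V^K/I,\qquad I=\big(\mathcal A_V\,J^V(\mathfrak k)\big)^K .$$
For $V=\mathbb C$, under the hypotheses of [BHP], this is their deformation quantization of $Z/K$. Trivial modules $V$ give matrix algebras over it. Let $\mathcal R_{V,c}\subset\mathcal R_V$ be the ideal of classes of compactly supported elements.

Every invariant element $a$ that vanishes near $Z$ lies in $I$. Indeed, let $C=\sum J^V(X_j)^2$, summed over an orthonormal basis of $\mathfrak k$. This element is invertible off $Z$, and $a=(aC^{-1})C$.

Fix a maximal torus $T$ of rank $r$, with Weyl group $W$. Write $\mathfrak k=\mathfrak t\oplus\mathfrak p$ orthogonally for an invariant inner product, and write $\mu=\mu_T+\mu_{\mathfrak p}$ accordingly. Weights are elements $\nu\in\mathfrak t^*$, and $H\in\mathfrak t$ acts on $\mathbb C_\nu$ by $i\nu(H)$. On a locally free quotient by $T$, let $L_\nu$ be the line bundle associated with $\mathbb C_\nu$, and put $c_\nu=c_1(L_\nu)$.

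Fix $\xi\in\mathfrak t^*$ lying in no proper rational subspace. Call a root $\alpha$ positive if $(\alpha,\xi)>0$. The *shift desingularization* of $Z/K$ is
$$M_t=\mu^{-1}(t\xi)/T,\qquad t>0\text{ small}.$$

Let $e_0,e_1\in\mathcal R_V$ be idempotents with $e_1-e_0\in\mathcal R_{V,c}$. Their leading terms define the *symbol* $\sigma\in K^0_{K,c}(Z)$. Extend these leading terms to equivariant idempotents near $Z$ that agree outside a compact subset of $M$. Any two such extensions are homotopic near $Z$.

By Lemma 1 below, for small $t$ the space $M_t$ is a symplectic orbifold near that compact set. So $\sigma$ defines a compactly supported class on the orbifold part of $M_t$.

**Theorem A.** *Let $d=n-\dim K$. Formula (7) below defines a $\mathbb C[[\hbar]]$-linear map*
$$\tau_\xi:\mathcal R_{V,c}\to\hbar^{-d}\,\mathbb C[[\hbar]]$$
*with the following properties.*

**(a) Trace property.** *$\tau_\xi(ab)=\tau_\xi(ba)$ for all $a\in\mathcal R_{V,c}$ and $b\in\mathcal R_V$.*

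**(b) Index formula.** *For $e_0,e_1$ as above and all small $t>0$,*
$$\boxed{\;\tau_\xi(e_1-e_0)=\frac1{|W|}\int_{M_t}\hat A(M_t)\,\mathrm{ch}(\sigma)\,e^{\Theta}\prod_{\alpha>0}\big(e^{-c_\alpha/2}-e^{c_\alpha/2}\big).\;}$$

**(c) Normalization.** *Let $V=\mathbb C$, and let $z\in Z$ have finite stabilizer $\Gamma$. The elements of $\mathcal R_{V,c}$ supported in a suitable neighbourhood of $Kz$ form an algebra isomorphic to the Moyal algebra of compactly supported $\Gamma$-invariant symbols on a ball $O\subset\mathbb R^{2d}$. On this algebra,*
$$\tau_\xi(b)=|\Gamma|^{-1}(2\pi\hbar)^{-d}\int_O b\,dx .$$
*Thus $\tau_\xi$ extends Fedosov's normalized trace, and it is nonzero whenever such a point $z$ exists.*

If $Z$ is compact, we may take $e_0=0$. Then (b) computes $\tau_\xi$ on all of $K_0(\mathcal R_V)$.

## 4. The spectral density and its boundary value

In this section $V$ is any finite-dimensional $T$-module, and $J^V$ is restricted to $\mathfrak t$.

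Let $C=(C_1,\dots,C_k)$ be commuting elements of $\mathcal A_V$ whose leading terms are real scalar functions $c=(c_1,\dots,c_k)$. For $f\in C^\infty(\mathbb R^k)$ put
$$f(C)(x)=\sum_{l\in\mathbb N^k}\frac{\partial^lf(c(x))}{l!}\,\big[(C-c(x))^l\big](x).\tag{4}$$
The flat section of $C_j-c_j(x)$ has degree at least $1$ at $x$. So the bracket is $O(\hbar^{|l|/2})$, and the sum is finite in each order of $\hbar$.

For a polynomial $f$, (4) is the usual $f(C)$. At each point and in each order, (4) involves only a finite jet of $f$. Local identities that are linear in $f$ therefore extend from polynomials to smooth functions. In particular, $f(C)$ commutes with everything that commutes with the $C_j$, and it is natural under equivalences and symmetries.

Normalize Lebesgue measure $d\lambda$ on $\mathfrak t^*$ so that the weight lattice has covolume $1$. For a compactly supported $a\in\mathcal A_V^T$, define a formal series of distributions $m_a$ on $\mathfrak t^*$ by
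$$\int m_a(\lambda)f(\lambda)\,d\lambda=\hbar^r\operatorname{Tr}\big(a\,f(J^V)\big).\tag{5}$$
This series is $O(\hbar^{r-n})$. By (1) and (4), each coefficient is a finite sum of derivatives of measures $(\mu_T)_*b$, with $b$ a compactly supported smooth density on $M$. Since $T$-invariant elements commute with $J^V$, we have
$$m_{[a,a']}=0,\qquad m_{aJ^V(H)}(\lambda)=\lambda(H)\,m_a(\lambda)\qquad(a'\in\mathcal A_V^T,\ H\in\mathfrak t).\tag{6}$$

**Lemma 1.** *Let $M'\subset M$ be open, invariant and relatively compact.*

*(i) For small $t>0$, the point $t\xi$ is a regular value of $\mu_T|_{M'}$ and of $\mu|_{M'}$.*

*(ii) Let $b$ be a smooth density compactly supported in $M'$. Then $(\mu_T)_*b$ is smooth near $t\xi$ for small $t>0$. Its value and all its derivatives at $t\xi$ have limits as $t\to0^+$.*

*Proof.* Cover $\overline{M'}\cap\mu_T^{-1}(0)$ by finitely many normal form charts for $T$. Each is an open subset of $T\times_G(\mathfrak g^0\times\mathbb C^k)$. Here $G\subset T$ is a stabilizer acting diagonally on $\mathbb C^k$, and $\mathfrak g^0\subset\mathfrak t^*$ is the annihilator of its Lie algebra. In such a chart,
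$$\mu_T[u,\zeta,z]=\zeta+\sum_j|z_j|^2\nu_j ,$$
where the $\nu_j\in\mathfrak t^*$ may be chosen rational. The charts cover $\overline{M'}\cap\mu_T^{-1}(\lambda)$ for all small $\lambda$.

(i) At $[u,\zeta,z]$, the image of $d\mu_T$ is spanned by $\mathfrak g^0$ and those $\nu_j$ with $z_j\ne0$. This rational subspace contains the value of $\mu_T$. If the value is $t\xi$, the subspace must be $\mathfrak t^*$.

If $\mu(x)=t\xi$, then $K_x\subset K_\xi=T$. So $K_x$ is finite by what we just proved, and $d\mu_x$ is onto.

(ii) By a partition of unity, assume that $b$ is supported in one chart. Lift it to $T\times\mathfrak g^0\times\mathbb C^k$, and integrate over $T$ and over the arguments of the $z_j$. By Schwarz's theorem on smooth invariants [S], the result is a smooth function of $\zeta$ and the $|z_j|^2$.

Cut $\mathfrak g^0$ into orthants for a rational basis. Then $(\mu_T)_*b$ becomes a finite sum of distributions of the form
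$$\langle D_\varphi,f\rangle=\int_{\mathbb R_+^l}\varphi(s)\,f\Big(\sum s_j\nu_j\Big)\,ds,$$
with $\varphi\in C_c^\infty(\mathbb R^l)$ and a finite family of rational vectors $\nu_j$.

Choose finitely many rational hyperplanes containing every proper subspace spanned by a subfamily of the $\nu_j$. Let $\mathfrak c$ be the component of their complement that contains $\xi$. It is an open convex cone.

If the $\nu_j$ do not span $\mathfrak t^*$, then $D_\varphi$ vanishes on $\mathfrak c$. If they span, then $D_\varphi$ is a bounded function by Fubini's theorem. In that case integration by parts gives
$$\partial_{\nu_j}D_\varphi=D_{\partial\varphi/\partial s_j}+D_{\varphi|_{s_j=0}},$$
where the last term is formed with the family that omits $\nu_j$. Since the $\nu_j$ span, this computes all first derivatives.

By induction on the order, all distributional derivatives of $D_\varphi$ are bounded on $\mathfrak c$. Hence they are smooth, and they are Lipschitz because $\mathfrak c$ is convex. So they have limits at $0$. ∎

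It follows that $m_a(t\xi)$ and all derivatives of $m_a$ at $t\xi$ have limits as $t\to0^+$, coefficient by coefficient in $\hbar$.

## 5. Construction of the trace

Now let $V$ be a $K$-module. Let $\Lambda=\Lambda^\bullet\mathfrak p_{\mathbb C}$, regarded as a $T$-module. Let $\kappa$ act as $+1$ on $\Lambda^{\rm even}$ and as $-1$ on $\Lambda^{\rm odd}$. For a compactly supported $a\in\mathcal A_V^K$ define
$$\tau_\xi(a)=\frac1{|W|}\lim_{t\to0^+}m_{a\otimes\kappa}(t\xi)=\frac1{|W|}\lim_{t\to0^+}\Big(\prod_{\alpha}\big(1-e^{\hbar\partial_\alpha}\big)\,m_a\Big)(t\xi).\tag{7}$$
Here $m_{a\otimes\kappa}$ is formed with the $T$-module $V\otimes\Lambda$, and the product runs over all roots.

The two expressions agree because $J^{V\otimes\Lambda}=J^V+\hbar\nu$ on the weight-$\nu$ part of $\Lambda$, and $f(J^V+\hbar\nu)=(e^{\hbar\partial_\nu}f)(J^V)$. There are $\dim K-r$ roots, so $\tau_\xi(a)=O(\hbar^{-d})$.

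The next identity shows that $\tau_\xi$ kills the whole nonabelian ideal $I$.

**Lemma 2.** *Let $a\in I$ have compact support, and let $H_1,\dots,H_r$ be a basis of $\mathfrak t$. Then*
$$a\otimes\kappa=\sum_kb_k\,J^{V\otimes\Lambda}(H_k)+\sum_\alpha[b_\alpha,w_\alpha]$$
*for some $b_k,b_\alpha,w_\alpha\in\mathcal A^T_{V\otimes\Lambda}$, with $b_k$ and $b_\alpha$ compactly supported.*

*Proof.* Choose root vectors $E_\alpha$, so that $[H,E_\alpha]=i\alpha(H)E_\alpha$. Write
$$a=\sum_ka^kJ^V(H_k)+\sum_\alpha a^\alpha J^V(E_\alpha).$$
After multiplying on the left by a cut-off function, we may assume the coefficients are compactly supported. After averaging over $K$, we may assume the tensor $\sum a^k\otimes H_k+\sum a^\alpha\otimes E_\alpha$ is invariant. Then $a^k$ has weight $0$ and $a^\alpha$ has weight $-\alpha$.

Apply $E_\alpha$ to this tensor and take the coefficient of $E_\alpha$. This gives $E_\alpha\cdot a^\alpha=i\sum_k\alpha(H_k)a^k$, that is,
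$$[J^V(E_\alpha),a^\alpha]=\hbar\sum_k\alpha(H_k)\,a^k.\tag{8}$$

Let $\varepsilon_\alpha$ be exterior multiplication by $E_\alpha$ on $\Lambda$. Let $\iota_\alpha$ be the dual contraction, and put $n_\alpha=\varepsilon_\alpha\iota_\alpha=1-\iota_\alpha\varepsilon_\alpha$. The elements
$$u_\alpha=a^\alpha\otimes\varepsilon_\alpha,\qquad w_\alpha=J^V(E_\alpha)\otimes\iota_\alpha$$
are $T$-invariant and odd. By (8),
$$u_\alpha w_\alpha+w_\alpha u_\alpha=a^\alpha J^V(E_\alpha)\otimes1+\hbar\sum_k\alpha(H_k)\,a^k\otimes(1-n_\alpha).$$
The roots sum to zero, and $J^{V\otimes\Lambda}(H)=J^V(H)+\hbar\sum_\alpha\alpha(H)n_\alpha$. Summing over $\alpha$ therefore gives
$$a\otimes1=\sum_ka^kJ^{V\otimes\Lambda}(H_k)+\sum_\alpha(u_\alpha w_\alpha+w_\alpha u_\alpha).$$
Multiply on the left by $\kappa$, and use $\kappa(u_\alpha w_\alpha+w_\alpha u_\alpha)=[\kappa u_\alpha,w_\alpha]$. ∎

*Proof of Theorem A(a).* Let $a\in I$ have compact support. By Lemma 2 and (6),
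$$m_{a\otimes\kappa}(t\xi)=t\sum_k\xi(H_k)\,m_{b_k}(t\xi).$$
By Lemma 1 this tends to $0$. So $\tau_\xi$ descends to $\mathcal R_{V,c}$. It vanishes on commutators by (6), since $[a,b]\otimes\kappa=[a\otimes\kappa,b\otimes1]$. ∎

## 6. Regular levels of the torus

**Proposition 3.** *Let $V$ be a $T$-module and let $\lambda$ be a regular value of $\mu_T$. Put $N=\mu_T^{-1}(\lambda)$ and $Y=N/T$. There is a Fedosov algebra $\mathcal B$ on $Y$, with coefficients in $(N\times V)/T$ and with class*
$$\theta_\lambda=\Theta+[\langle\lambda,d\eta\rangle]/2\pi\hbar.$$
*There is also a unital homomorphism $\mathrm{res}:\mathcal A_V^T\to\mathcal B$, given by differential operators followed by restriction to $N$, and equal to restriction modulo $\hbar$. For compactly supported $a$, the distribution $m_a$ is smooth near $\lambda$, and*
$$m_a(\lambda)=\operatorname{Tr}_{\mathcal B}(\mathrm{res}\,a).\tag{9}$$

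*Proof. Step 1: adapted frames.* Write $v_k,\mu_k,\lambda_k,J^V_k$ for the components along $H_k$. Using an invariant compatible almost complex structure, choose invariant sections $w_k$ of $TM|_N$ with $d\mu_j(w_k)=\delta_{jk}$ and $\omega(w_j,w_k)=0$. The symplectic complement $\mathcal H$ of the span of the $v_k$ and $w_k$ is the pullback of $TY$.

Restrict $\gamma$ to the frames over $N$ that consist of a symplectic frame of $\mathcal H$ together with the $v_k$ and $w_k$. Let $(y,\mathsf q,\mathsf p)$ be the corresponding fibre coordinates. Then
$$\tfrac i\hbar[\mathsf p_k,\cdot\,]=\partial/\partial\mathsf q_k,\qquad \hat J^V_k=\lambda_k+\mathsf p_k+(\text{terms of degree}\ge2).$$

*Step 2: straightening $J^V$.* Call a section *diagonal* if it acts as an element of $\mathbb W$ on each weight space of $V$ and is a scalar matrix modulo $\hbar$. The $\hat J_k^V$ are diagonal and $T$-invariant. Suppose that
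$$\hat J_k^V=\lambda_k+\mathsf p_k+g_k+(\text{higher terms}),$$
with $g_k$ homogeneous of degree $l\ge2$. Since the $\hat J^V_k$ commute, $\partial g_k/\partial\mathsf q_j=\partial g_j/\partial\mathsf q_k$. So
$$h=\int_0^1\sum_k\mathsf q_k\,g_k(y,s\mathsf q,\mathsf p)\,ds\qquad\text{(commutative product)}$$
satisfies $\partial h/\partial\mathsf q_k=g_k$. It is a globally defined, invariant, diagonal section of degree $l+1$.

The gauge transformation $\exp(\frac i\hbar\operatorname{ad}h)$ removes $g_k$. It preserves diagonal sections, the lowest term of $\gamma$, and the curvature $\frac i\hbar\Omega$. The iteration converges in the degree filtration. So we may assume that $\hat J^V_k=\lambda_k+\mathsf p_k$.

These gauge transformations are $T$-invariant and commute with $H_V$ for $H\in\mathfrak t$. Hence (3) continues to hold, in the form
$$\gamma(v_H)=\tfrac i\hbar\big(J(H)-\hat J^V(H)\big)+H_V.\tag{10}$$

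*Step 3: descent.* The sections $\lambda_k+\mathsf p_k$ are flat, so $[\gamma,\mathsf p_k]=0$. Thus $\gamma$ is independent of $\mathsf q$. The same holds for $\hat a$ when $a\in\mathcal A_V^T$, because $a$ commutes with $J_k^V$. On elements independent of $\mathsf q$, setting $\mathsf p=0$ is an algebra homomorphism. Put
$$\gamma_Y=\gamma|_{\mathsf p=0}-\tfrac i\hbar\langle J-\lambda,\eta\rangle .$$
By (10), $\gamma_Y(v_H)=H_V$. So this invariant form descends to a connection form on $Y$ with coefficients in $(N\times V)/T$.

Since $J-\lambda=O(\hbar)$ on $N$, the lowest term of $\gamma_Y$ is the required one. Its curvature is $\frac i\hbar(\Omega-d\langle J-\lambda,\eta\rangle)$. So it defines a Fedosov algebra $\mathcal B$ of class $\theta_\lambda$. Define $\mathrm{res}\,a$ to be the flat section $\hat a|_{\mathsf p=0}$. Note that $\mathrm{res}(J^V-\lambda)=0$.

*Step 4: the trace.* By an invariant partition of unity, we may assume that $a$ is supported near one orbit in $N$. Terms supported away from $N$ contribute to neither side of (9).

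A neighbourhood of the orbit has the form $(T\times O'\times O)/\Gamma$, with $\Gamma$ finite and with balls $O'\subset\mathfrak t^*$ and $O\subset\mathbb R^{2n-2r}$. It has Darboux coordinates $(q,p,x)$ in which $\mu_T=p$. Its $H^2_T$ vanishes. By Quoted Theorem II we may assume that the star product is the Moyal product and $J=p$.

Pass to the cover $T\times O'\times O$. This multiplies both sides of (9) by $|\Gamma|$. Conjugate by the matrix function equal to $e^{i\nu(q)}$ on the weight-$\nu$ space of $V$. This makes $J^V=p$. Invariant elements are now matrix functions $a(p,x)$, and $f(J^V)=f(p)$. So (1) and (5) give
$$m_a(\lambda)=(2\pi\hbar)^{r-n}\int_O\operatorname{tr}a(\lambda,x)\,dx.\tag{11}$$

The map $\mathrm{res}$ kills $p-\lambda$. By Hadamard's lemma it factors through $a\mapsto a(\lambda,\cdot)$. The induced homomorphism from the matrix Moyal algebra of $O$ to $\mathcal B$ is differential, and it is the identity modulo $\hbar$. So it defines a Moyal chart for $\mathcal B$. By (1), the right side of (11) equals $\operatorname{Tr}_{\mathcal B}(\mathrm{res}\,a)$. ∎

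## 7. Proof of the index formula

**Step 1: lifting the idempotents.** Choose representatives $a_0,a_1\in\mathcal A_V^K$ of $e_0,e_1$ with compactly supported difference. On an invariant neighbourhood $U_1$ of $Z$, the eigenvalues of their leading terms lie within $1/4$ of $\{0,1\}$. On $U_1$, the Cauchy integral of the star resolvent gives a holomorphic functional calculus.

Let $\psi$ equal $0$ near $0$ and $1$ near $1$. Then $\psi(z)-z=h(z)(z^2-z)$, with $h$ holomorphic on the two discs. Choose an invariant function $\chi$ supported in $U_1$ and equal to $1$ on an invariant open set $U\supset Z$. Put $P_j=\chi\,\psi(a_j)$. Then
$$P_j-a_j=\chi\,h(a_j)(a_j^2-a_j)+(\chi-1)a_j\in I .$$
So $P_j$ represents $e_j$ and is idempotent on $U$. The difference $\Delta=P_1-P_0$ has compact support. Choose $\delta>0$ such that
$$\operatorname{supp}\Delta\cap\{|\mu|\le2\delta\}\subset U.$$

**Step 2: a quantized Bott element.** The $P_j$ need not be idempotent along a whole level set of $\mu_T$. We therefore localize near $\mu_{\mathfrak p}=0$.

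Let $X_j$ be an orthonormal basis of $\mathfrak p$. Let $\mathrm{cl}(X)=X\wedge+\iota_X$ be Clifford multiplication on $\Lambda$, so that $\mathrm{cl}(X)^2=|X|^2$. Let $Q$ be the block of $\sum J^V(X_j)\otimes\mathrm{cl}(X_j)$ that maps $\Lambda^{\rm even}$ to $\Lambda^{\rm odd}$. It is invertible where $\mu_{\mathfrak p}\ne0$.

Choose a smooth function $f$ that equals $0$ near $0$ and $1$ on $[\delta^2/2,\infty)$. Put
$$R=f\Big(\sum J^V(X_j)^2\Big)Q^{-1},\qquad S=1-RQ,\qquad R'=(1+S)R .$$
These elements are globally defined, and $S^2+R'Q=1$. Hence, in block form for $\Lambda^{\rm even}\oplus\Lambda^{\rm odd}$, the matrices
$$B_1=\begin{pmatrix}S\\ Q\end{pmatrix}\begin{pmatrix}S&R'\end{pmatrix},\qquad B_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}$$
are idempotents in $\mathcal A^T_{V\otimes\Lambda}$. This is the Connes–Skandalis construction.

The two idempotents agree where $|\mu_{\mathfrak p}|\ge\delta$. They commute with $\mathcal A_V^K\otimes1$, because they are built from $J^V$ and $\operatorname{End}\Lambda$.

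The block-diagonal part of $\Delta(B_1-B_0)$ is $\Delta\otimes\kappa+[Q,\Delta R']$. Off-diagonal blocks do not contribute to (5). So (6) gives
$$m_{\Delta\otimes\kappa}=m_{\Delta(B_1-B_0)}.\tag{12}$$

Now set
$$\Pi_j=P_jB_1+(1-P_j)B_0,\qquad j=0,1.$$
These elements are idempotent on $U$, and $\Pi_1-\Pi_0=\Delta(B_1-B_0)$.

The leading terms of $B_1,B_0$ are pulled back by $\mu_{\mathfrak p}$ from a pair of equivariant idempotents on $\mathfrak p$. That pair defines a class $\beta\in K^0_{T,c}(\mathfrak p)$ with $\beta|_0=\Lambda^{\rm even}-\Lambda^{\rm odd}$.

The leading terms of $\Pi_1,\Pi_0$ represent the product $\sigma\cdot\mu_{\mathfrak p}^*\beta$. It suffices to check this for two universal pairs of idempotent matrices. There the locus where a pair agrees is a retract, so forgetting supports is injective. Without supports the identity is immediate.

**Step 3: applying the orbifold theorem.** Replace $M$ by a relatively compact invariant neighbourhood of $\operatorname{supp}\Delta$. For small $t$, Lemma 1 lets us apply Proposition 3 at $\lambda=t\xi$, with the module $V\otimes\Lambda$.

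Put $Y_t=(U\cap\mu_T^{-1}(t\xi))/T$. If $|t\xi|<\delta$, then $\mathrm{res}(\Pi_1-\Pi_0)$ has compact support in $Y_t$, and the $\mathrm{res}\,\Pi_j$ are idempotent on $Y_t$. Equations (12) and (9) and Quoted Theorem I give
$$m_{\Delta\otimes\kappa}(t\xi)=\int_{Y_t}\hat A(Y_t)\,\mathrm{ch}(\sigma\cdot\mu_{\mathfrak p}^*\beta)\,e^{\Theta}\,e^{t\langle\xi,d\eta\rangle/2\pi\hbar}.$$

Expand the last exponential in powers of $t$. All the classes that occur are defined on the cobordism $(U\cap\mu_T^{-1}([t_1,t_2]\xi))/T$. On this cobordism the Chern character has compact support. By Stokes' theorem, the integrals multiplying the powers of $t$ do not depend on $t$. Letting $t\to0^+$ gives
$$|W|\,\tau_\xi(e_1-e_0)=\int_{Y_t}\hat A(Y_t)\,\mathrm{ch}(\sigma\cdot\mu_{\mathfrak p}^*\beta)\,e^\Theta .\tag{13}$$

**Step 4: the Thom isomorphism.** Orient $\mathfrak p$ as $\bigoplus_{\alpha>0}\mathbb C_\alpha$. The equivariant Chern character of $\beta$ is a multiple of the equivariant Thom class $\mathrm{Th}$. Restricting to $0\in\mathfrak p$ determines the multiple:
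$$\mathrm{ch}(\beta)=\mathrm{Th}\cdot\prod_{\alpha>0}\frac{(1-e^{c_\alpha})(1-e^{-c_\alpha})}{c_\alpha}.$$

By Lemma 1(i), the section $\mu_{\mathfrak p}$ over $Y_t$ vanishes transversally along $M_t$. The symplectic normal bundle of $M_t$ in $Y_t$ is spanned by the $v_X$ with $X\in\mathfrak p$. By (2), its symplectic form is $t\xi([X,X'])$.

The root planes are mutually orthogonal for this form. On the plane $\mathbb C_\alpha$, take an orthonormal basis $X,X'$ with $[H,X]=\alpha(H)X'$. Then $\xi([X,X'])=(\xi,\alpha)$, which is positive for $\alpha>0$. So the normal bundle, with its symplectic orientation, is $\bigoplus_{\alpha>0}L_\alpha$.

The derivative of $\mu_{\mathfrak p}$ acts on each root plane by a nonzero complex scalar, so it preserves this orientation. Finally,
$$\hat A(Y_t)|_{M_t}=\hat A(M_t)\prod_{\alpha>0}\frac{c_\alpha}{e^{c_\alpha/2}-e^{-c_\alpha/2}},\qquad (1-e^c)(1-e^{-c})=-(e^{c/2}-e^{-c/2})^2 .$$
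Substituting these into (13) and integrating out the Thom class proves Theorem A(b). ∎

## 8. Proof of the normalization

First take $M=T^*K$ with the left action. Use a $K\times K$-invariant Fedosov product with $\Omega=\omega$ and $J=\mu$. Here $Z=K$ is compact, $M_t=K/T$, and $\Theta=0$ because $H^2_K(T^*K)=0$.

We have $\omega=d\vartheta$, where the tautological form $\vartheta$ satisfies $\vartheta(v_X)=\mu(X)$. Identify $\mu^{-1}(t\xi)$ with $K$ by projection. There $\vartheta$ takes the constant value $t\xi(X)$ on the generating field of $X$. So $d\vartheta$ takes the value $-t\xi([X,X'])$ on the generating fields of $X$ and $X'$.

By the computation in Step 4 of §7, $TM_t=\bigoplus_{\alpha>0}L_{-\alpha}$ with its symplectic orientation. Theorem A(b) now gives
$$\tau_\xi(1)=\frac1{|W|}\int_{K/T}\prod_{\alpha>0}(-c_\alpha)=1,\tag{14}$$
because the integrand is the Euler class and $K/T$ has Euler characteristic $|W|$.

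Now let $M$ be arbitrary, and let $z\in Z$ have finite stabilizer $\Gamma$. A neighbourhood of $Kz$ is
$$(K\times O'\times O)/\Gamma\subset(T^*K\times\mathbb R^{2d})/\Gamma,$$
with balls $O'\subset\mathfrak k^*$ and $O\subset\mathbb R^{2d}$. Its $H^2_K$ vanishes. By Quoted Theorem II, we may assume that the star product is the tensor product of the one above with the Moyal product, and that $J$ comes from the first factor.

Let $\chi$ be a bi-invariant function, compactly supported in $K\times O'$ and equal to $1$ near the zero section. Then $b\mapsto[\chi\otimes b]$ is a homomorphism from the compactly supported $\Gamma$-invariant Moyal symbols on $O$ to $\mathcal R_{\mathbb C,c}$.

Its image contains the class of every invariant $a$ compactly supported in the neighbourhood. Indeed, Hadamard's lemma along $O'$, averaging over $K$, and induction on the order in $\hbar$ give
$$a=1\otimes b+\sum_j a^jJ(X_j),$$
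where $X_j$ is a basis of $\mathfrak k$ and $b$ is supported in the projection of $\operatorname{supp}a$ to $O$. Multiplying on the left by an invariant cut-off function gives $[a]=[\chi\otimes b]$.

By (1) and (5),
$$m_{\chi\otimes b}=m_\chi\cdot|\Gamma|^{-1}(2\pi\hbar)^{-d}\int_Ob\,dx .$$
Together with (14), this gives the formula in (c). The pairing $(b,b')\mapsto\int bb'\,dx$ on invariant symbols is nondegenerate, so the formula also shows that our homomorphism is injective. This completes the proof of Theorem A. ∎

## 9. Twisted sectors

We use two facts from [PPT1, §§3–6].

**Twisted traces.** Let $g$ be a symmetry of finite order of a Fedosov algebra, and let $F$ be a $2k$-dimensional component of its fixed set. There is a $g$-twisted trace $\operatorname{Tr}^F$, given in equivariant Moyal charts by
$$\operatorname{Tr}^F a=(2\pi\hbar)^{-k}\int_F\ell_g(a)\,\omega^k/k!\,.$$
Here $\ell_g$ is the product of the twisted matrix trace and the twisted trace of the normal Weyl algebra. In each order of $\hbar$ it is a constant-coefficient differential operator in the normal directions.

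**Sector index formula.** The same local formula defines a trace $\operatorname{Tr}^\Sigma$ for each union $\Sigma$ of components of the inertia orbifold of a symplectic orbifold. In the notation of Quoted Theorem I,
$$\operatorname{Tr}^\Sigma(\Pi_1-\Pi_0)=\int_\Sigma\mathcal T_\Sigma\,\mathrm{ch}_\Sigma(\sigma)\,e^\theta.\tag{15}$$
Here $\mathrm{ch}_\Sigma$ is the twisted Chern character. The class $\mathcal T_\Sigma$ is the product of $\hat A(\Sigma)$ and the characteristic class of the normal bundle that appears in [PPT1].

Let $g\in T$ have finite order, and let $F$ be a component of $M^g$. Define $m_a^F$ by (5), with $\operatorname{Tr}^F$ in place of $\operatorname{Tr}$.

**Theorem B.** *The limit*
$$\tau^F_\xi(a)=\frac1{|W|}\lim_{t\to0^+}m^F_{a\otimes\kappa}(t\xi)$$
*exists and defines a trace on $\mathcal R_{V,c}$. Let $e_0,e_1$ be as in Theorem A, and let $\Sigma_t$ be the sector of $Y_t$ defined by $(g,F)$. Then for small $t>0$,*
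$$\tau_\xi^F(e_1-e_0)=\frac1{|W|}\int_{\Sigma_t}\mathcal T_{\Sigma_t}\,\mathrm{ch}_{\Sigma_t}(\sigma\cdot\mu_{\mathfrak p}^*\beta)\,e^\Theta .$$

*Proof.* The coefficients of $m^F_a$ are sums of derivatives of push-forwards of compactly supported smooth densities on $F$. Lemma 1, applied to the Hamiltonian $T$-manifold $F$, shows that the limit exists.

The functional $\operatorname{Tr}^F$ is an ordinary trace on $T$-invariant elements, since these are fixed by $g$. So (6) holds for $m^F$. As in §5, Lemma 2 then shows that $\tau_\xi^F$ is a trace on $\mathcal R_{V,c}$. Equation (12) also holds for $m^F$.

Next we check that $m_a^F(\lambda)=\operatorname{Tr}^\Sigma(\mathrm{res}\,a)$ for a regular value $\lambda$, where $\Sigma=(F\cap N)/T$. Use the chart in Step 4 of Proposition 3. If the chart does not meet $F$, both sides vanish.

Otherwise $g\in\Gamma$, and its action lifts to $T\times O'\times O$ as the linear action on $O$ alone. All identifications in that step commute with this action. Since $\ell_g$ involves only $V$ and directions in $O$, we obtain (11) with $\int_{O^g}\ell_g$ in place of $\int_O\operatorname{tr}$, and with $k$ in place of $n$. This is the local formula for $\operatorname{Tr}^\Sigma$.

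Step 3 of §7, with (15) in place of Quoted Theorem I, now gives the stated formula. ∎

## 10. Two examples

**The trace can depend on $\xi$.** Let $S^1$ rotate both factors of $S^2\times S^2$, each of area $A$. Let $\mu$ be the sum of the centred height functions, so that $0$ is a singular value. Take $\Omega=\omega$ and $J=\mu-\hbar s$ with $s\in\mathbb C$, and put $N=A/2\pi\hbar$.

The quotient at a small level $\lambda\ne0$ is a sphere of area $A-2\pi|\lambda|$. Theorem A(b) gives
$$\tau_{\pm}(1)=N\mp s\qquad(\xi=\pm1).$$
So for $s\neq0$ the two traces differ, although by (c) they agree on the regular locus.

**A quotient that is not an orbifold.** Let $SO(3)$ act diagonally on $(S^2)^6$, with each factor of area $A$. Take $\Omega=\omega$ and $J=\mu$. The quotient is the Segre cubic, which has ten conifold points.

With $N$ as above, Proposition 3, Quoted Theorem I and the residue formula [JK] for circle quotients give, for small $\lambda>0$,
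$$m_1(\lambda)=\sum_{j=0}^2(-1)^j\binom6j\binom{(3-j)N-\lambda/\hbar+2}{5}.$$
By (7),
$$\tau_\xi(1)=-\frac12\sum_{j=0}^2(-1)^j\binom6j\binom{(3-j)N+1}{3}=\frac{N^3+N}2 .$$
As a check, the values at $N=2$ and $N=3$ are $5$ and $15$. These are the dimensions of the spaces of $SU(2)$-invariants in $(\mathbb C^2)^{\otimes6}$ and $(\mathbb C^3)^{\otimes6}$.
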